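\documentclass[11pt]{amsart}
\usepackage{fullpage,times,amssymb,amscd,enumitem}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sk}{sk}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[2]{\langle #1,\,#2\rangle}

\title{A short proof that geometric higher groupoids form a category of fibrant objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Behrend and Getzler that the
  $k$-groupoids in a descent category form a category of fibrant
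  objects. It uses a single path space in place of a simplicial
  resolution, and applies to $k$-categories as well.
\end{abstract}

\maketitle

Behrend and Getzler \cite{BG} construct a homotopy theory of higher
groupoids in any \textbf{descent category}. This is a small category
$\CV$, whose objects are called \textbf{spaces}, with a class of
\textbf{covers} that contains the identities, is closed under
composition, and is subject to three conditions:
\begin{enumerate}[label=(D\arabic*)]
\item finite limits exist in $\CV$;
\item covers are stable under pullback;
\item \label{D3} whenever $f$ and $gf$ are covers, so is $g$.
\end{enumerate}
Schemes with smooth surjections are a typical example. Isomorphisms
are pullbacks of identities, so they are covers.

Let $X$ be a \textbf{simplicial space}, that is, a simplicial object
of $\CV$. If the simplicial set $T$ is finite (has finitely many
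nondegenerate simplices), the functor sending a space $U$ to the set
of simplicial maps $T\to\CV(U,X)$ is represented by a finite limit
$\Hom(T,X)$. An inclusion $S\subset T$ and a morphism $f:X\to Y$ of
simplicial spaces determine a morphism
\begin{equation*}
  \br{S\subset T}{f} : \Hom(T,X) \longrightarrow
  \Hom(S,X)\times_{\Hom(S,Y)}\Hom(T,Y) .
\end{equation*}
When $Y$ is the terminal object $e$, we write $\br{S\subset T}{X}$.

\begin{definition*}
  A morphism $f$ of simplicial spaces is a \textbf{fibration} if
  $\br{\La^n_i\subset\D^n}{f}$ is a cover for all $n>0$ and
  $0\le i\le n$, and a \textbf{hypercover} if
  $\br{\p\D^n\subset\D^n}{f}$ is a cover for all $n\ge0$.

  For $0\le k\le\infty$, a \textbf{\boldmath$k$-groupoid} is a
  simplicial space $X$ such that $X\to e$ is a fibration and the
  morphisms $\br{\La^n_i\subset\D^n}{X}$ are invertible for $n>k$. A
  \textbf{weak equivalence} is a composite $qs$, where $q$ is a
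  hypercover of $k$-groupoids and $s$ is a section of a hypercover of
  $k$-groupoids.
\end{definition*}

Our aim is to prove the following result, \cite[Theorem~3.6]{BG}.

\begin{theorem*}[Behrend and Getzler]
  In any descent category, the $k$-groupoids form a category of
  fibrant objects, whose trivial fibrations are the hypercovers.
\end{theorem*}

The difficulty is the two-out-of-three property of weak equivalences.
Behrend and Getzler obtain it from the simplicial resolution
$X^{\D^\bullet}$, which they control by filtering the prisms
$\D^m\times\D^n$ by shuffles. Each of their three implications passes
through $X^{\D^2}$. The last also needs a second cancellation law for
hypercovers \cite[Lemma~3.26]{BG}, proved degree by degree with the
help of four auxiliary spaces.

We use none of these. We show directly that composing with a
hypercover, on either side, preserves and reflects weak
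equivalences. Two-out-of-three then follows in a few lines, and paths
never have to be composed. This argument, which is formal, occupies
Section~1. Sections~2 and~3 check its hypotheses; the only
combinatorics left concerns the $n+1$ top simplices of
$\D^n\times\D^1$. In Section~4, which is not needed for the theorem
above, the same argument yields its companion for $k$-categories. No
result of \cite{BG} is assumed.

Related theorems are known under other hypotheses on the covers. Low
\cite{Low} treats regular epimorphisms in a regular category. Rogers
and Zhu \cite{RZ} and Zeng \cite{Zeng} treat simplicial manifolds,
defining weak equivalences on stalks so that two-out-of-three is
inherited from simplicial sets. That method calls for enough points
and for a compatibility between points and covers, neither of which is
among the axioms of a descent category.

\section{Categories of fibrant objects}

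The following notion is due to Brown \cite{Brown}; we arrange the
axioms as in \cite{BG}.

\begin{definition}
  A \textbf{category of fibrant objects} is a category with two
  subcategories, of weak equivalences and of fibrations, both
  containing the isomorphisms, such that:
  \begin{enumerate}[label=(F\arabic*),start=0]
  \item \label{F0} if two of $f$, $g$ and $gf$ are weak equivalences,
    so is the third;
  \item \label{F1} there is a terminal object $e$, and every $X\to e$
    is a fibration;
  \item \label{F2} pullbacks of fibrations exist and are fibrations;
  \item \label{F3} the \textbf{trivial fibrations}, meaning the
    fibrations that are weak equivalences, are stable under pullback;
  \item \label{F4} every morphism is a weak equivalence followed by a
    fibration.
  \end{enumerate}
\end{definition}

In this section, $\CC$ is any category with a subcategory of
fibrations satisfying \ref{F1} and \ref{F2}. We suppose that certain
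fibrations, among them all isomorphisms, are designated as
hypercovers, and that:
\begin{enumerate}[label=(H\arabic*)]
\item \label{H1} hypercovers are stable under pullback;
\item \label{H2} if $f$ is a hypercover, then $g$ is a hypercover if
  and only if $gf$ is.
\end{enumerate}

\begin{definition}
  A \textbf{path functor} is a functor $P:\CC\to\CC$ with natural
  morphisms $c:X\to PX$ and $\eps_0,\eps_1:PX\to X$, such that
  $\eps_0c=\eps_1c=1$ and:
  \begin{enumerate}[label=(P\arabic*)]
  \item \label{P1} $(\eps_0,\eps_1):PX\to X\times X$ is a fibration,
    and $\eps_0$ and $\eps_1$ are hypercovers;
  \item \label{P2} if $f:X\to Y$ is a fibration,
    $(\eps_0,Pf):PX\to X\times_YPY$ is a hypercover;
  \item \label{P3} if $f:X\to Y$ is a hypercover, so is
    $(\eps_0,Pf,\eps_1):PX\to X\times_YPY\times_YX$.
  \end{enumerate}
  Fibre products on the left of $PY$ are formed using $\eps_0$, and
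  those on the right using $\eps_1$.
\end{definition}

\begin{theorem}
  \label{criterion}
  If $\CC$ has a path functor, it is a category of fibrant
  objects. Its weak equivalences are the composites $qs$, with $q$ a
  hypercover and $s$ a section of a hypercover, and its trivial
  fibrations are the hypercovers.
\end{theorem}

We start from Brown's factorization of a morphism $f:X\to Y$. Put
$E_f=X\times_YPY$, and define $p_f:E_f\to X$, $q_f:E_f\to Y$ and
$s_f:X\to E_f$ on generalized elements by
\begin{equation*}
  p_f(x,\gamma)=x , \qquad q_f(x,\gamma)=\eps_1\gamma , \qquad
  s_f(x)=(x,cfx) .
\end{equation*}
Then $f=q_fs_f$ and $p_fs_f=1$. The morphism $p_f$ is a pullback of
$\eps_0$, hence a hypercover. The morphism $q_f$ is a fibration, being
the pullback $E_f\to X\times Y$ of $(\eps_0,\eps_1)$ followed by the
projection to $Y$.

Following \cite{BG}, let $\CW$ be the class of morphisms $f$ for which
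$q_f$ is a hypercover. Part~i) of the next lemma, with its proof, is
\cite[Lemma~3.25]{BG}. Part~iii) is the key step. It is close to an
observation of Cavallo and Sattler \cite[Section~3]{CS}, that cylinder
and path functors force a cancellation law for trivial
fibrations. They work with weak factorization systems, as does Isaev
\cite{Isaev} in his path-object criterion for a model structure; here
there are no lifting properties to appeal to.

\begin{lemma}
  \label{key}
  Let $f:X\to Y$ and $g:Y\to Z$ be morphisms of $\CC$.
  \begin{enumerate}[label=\roman*)]
  \item If $f$ is a fibration, then $f\in\CW$ if and only if $f$ is a
    hypercover.
  \item If $f$ is a hypercover, then $g\in\CW$ if and only if
    $gf\in\CW$.
  \item If $g$ is a hypercover, then $f\in\CW$ if and only if
    $gf\in\CW$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  i) We have $q_f\circ(\eps_0,Pf)=f\circ\eps_1$, where $(\eps_0,Pf)$
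  and $\eps_1$ are hypercovers. Apply \ref{H2} to each side.

  ii) The morphism $f\times1:E_{gf}\to E_g$ is a pullback of $f$, and
  $q_{gf}=q_g\circ(f\times1)$. Apply \ref{H1} and \ref{H2}.

  iii) Factor $q_f$ as the top row of the diagram
  \begin{equation*}
    \begin{CD}
      E_f @>u>> E_{gf}\times_ZY @>v>> Y \\
      @. @VwVV @VVgV \\
      {} @. E_{gf} @>>q_{gf}> Z
    \end{CD}
  \end{equation*}
  where $u(x,\gamma)=(x,Pg(\gamma),\eps_1\gamma)$. The morphism $u$
  results from applying $X\times_Y(-)$ to the hypercover
  $PY\to Y\times_ZPZ\times_ZY$ of \ref{P3}, so it is a hypercover by
  \ref{H1}. By \ref{H2}, $f\in\CW$ if and only if $v$ is a
  hypercover.

  If $q_{gf}$ is a hypercover, so is its pullback $v$. Conversely, if
  $v$ is a hypercover, so is $gv=q_{gf}w$. Since $w$ is a pullback of
  $g$, \ref{H2} shows that $q_{gf}$ is a hypercover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
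  Suppose that $g=qs$ and $ps=1$, where $p$ and $q$ are
  hypercovers. For any $f$ composable with $g$, we have $f=p(sf)$ and
  $gf=q(sf)$, so Part~iii) of the lemma gives
  \begin{equation}
    \label{left}
    f\in\CW \iff sf\in\CW \iff gf\in\CW .
  \end{equation}
  Identities lie in $\CW$ by Part~i), and taking $f=1$ shows that
  $g\in\CW$. Conversely, every $g\in\CW$ has such a factorization,
  namely $q_gs_g$. Thus $\CW$ is the class of weak equivalences in the
  statement, and \eqref{left} holds for every $g\in\CW$. This gives
  two of the three implications in \ref{F0}.

  For the third, let $f:X\to Y$ lie in $\CW$, and let $g:Y\to Z$ be
  arbitrary. Define $h:E_f\to PZ$ by $h(x,\gamma)=Pg(\gamma)$, so that
  $\eps_0h=gfp_f$ and $\eps_1h=gq_f$. As $p_f$, $\eps_0$, $\eps_1$ and
  $q_f$ are hypercovers, Parts~ii) and iii) give
  \begin{equation*}
    gf\in\CW \iff gfp_f\in\CW \iff h\in\CW \iff gq_f\in\CW
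    \iff g\in\CW .
  \end{equation*}

  By Part~i), the trivial fibrations are the hypercovers, so \ref{F3}
  is \ref{H1}. The factorization $f=q_fs_f$ gives \ref{F4}.
\end{proof}

\section{Hypercovers in descent categories}

From now on, we work in a descent category $\CV$. The two lemmas of
this section collect facts from \cite[Section~3]{BG}. The first is the
usual calculus of the bracket, for which see also Joyal and Tierney
\cite[Appendix]{JT}. The letter $\iota$ stands for an inclusion
$S\subset T$ of finite simplicial sets.

\begin{lemma}
  \label{bracket}
  \mbox{}
  \begin{enumerate}[label=\roman*)]
  \item The property that $\br{\iota}{f}$ is a cover is stable under
    pushout and composition in $\iota$, and under pullback and
    composition in $f$. So is the property that it is invertible.
  \item If $f$ is a hypercover, $\br{\iota}{f}$ is a cover for every
    $\iota$. In particular, $f$ is a fibration.
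  \end{enumerate}
\end{lemma}
\begin{proof}
  The functor $\Hom(T,X)$ takes pushouts in $T$, and pullbacks in $X$,
  to pullbacks. Hence replacing $\iota$ by a pushout, or $f$ by a
  pullback, replaces $\br{\iota}{f}$ by a pullback. For
  $R\subset S\subset T$, the morphism $\br{R\subset T}{f}$ is
  $\br{S\subset T}{f}$ followed by a pullback of
  $\br{R\subset S}{f}$. Likewise, $\br{\iota}{gf}$ is $\br{\iota}{f}$
  followed by a pullback of $\br{\iota}{g}$. This proves i). Part~ii)
  follows, because $\iota$ is a finite composite of pushouts of
  inclusions $\p\D^n\subset\D^n$.
\end{proof}

The next lemma is our only use of Axiom~\ref{D3}.

\begin{lemma}
  \label{cancel}
  Hypercovers of simplicial spaces satisfy \ref{H1} and \ref{H2}.
\end{lemma}
\begin{proof}
  They are stable under pullback and composition by
  Lemma~\ref{bracket}. Suppose that $f:X\to Y$ and $gf:X\to Z$ are
  hypercovers, and form the commutative square
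  \begin{equation*}
    \begin{CD}
      \Hom(T,X) @>{\br{\iota}{gf}}>> \Hom(S,X)\times_{\Hom(S,Z)}\Hom(T,Z) \\
      @VVV @VVV \\
      \Hom(T,Y) @>>{\br{\iota}{g}}> \Hom(S,Y)\times_{\Hom(S,Z)}\Hom(T,Z)
    \end{CD}
  \end{equation*}
  The left side is $\br{\emptyset\subset T}{f}$, and the right side is
  a pullback of $\br{\emptyset\subset S}{f}$. These and the top are
  covers by Lemma~\ref{bracket}, so the bottom is a cover by \ref{D3}.
\end{proof}

\section{$k$-groupoids}

It remains to supply a path functor. For a finite simplicial set $K$,
let $X^K$ be the simplicial space with $(X^K)_n=\Hom(\D^n\times K,X)$,
so that $\Hom(T,X^K)\cong\Hom(T\times K,X)$. Put $I=\D^1$ and
$PX=X^I$. The map $I\to\D^0$ and the two vertices of $I$ induce $c$,
$\eps_0$ and $\eps_1$.

A simplicial subset $A\subset I$ and a morphism $f:X\to Y$ give a
morphism $f_A:PX\to X^A\times_{Y^A}PY$, and
\begin{equation}
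  \label{adjoint}
  \br{S\subset T}{f_A} \cong
  \br{S\times I\cup T\times A\subset T\times I}{f} .
\end{equation}
The morphisms in \ref{P2} and \ref{P3} are $f_{\{0\}}$ and $f_{\p I}$.
Those in \ref{P1} are $f_{\p I}$, $f_{\{0\}}$ and $f_{\{1\}}$ for
$f:X\to e$.

\begin{definition}
  An \textbf{expansion} is a finite composite of pushouts of horn
  inclusions. It is an \textbf{\boldmath$n$-expansion} if the horns
  $\La^m_j\subset\D^m$ involved all have $m\ge n$.
\end{definition}

The following lemma is classical (compare Gabriel and Zisman
\cite[Chapter~IV]{GZ}). We prove it because we need the bound on
dimensions, and may not pass to retracts.

\begin{lemma}
  \label{prism}
  \mbox{}
  \begin{enumerate}[label=\roman*)]
  \item For $n\ge0$ and $a\in\{0,1\}$, the inclusion of
    $\p\D^n\times I\cup\D^n\times\{a\}$ in $\D^n\times I$ is an
    expansion.
  \item For $n>0$ and $0\le i\le n$, the inclusion of
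    $\La^n_i\times I\cup\D^n\times\p I$ in $\D^n\times I$ is an
    $n$-expansion.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Passing to opposite simplicial sets replaces $a$ by $1-a$ and $i$ by
  $n-i$, so we may assume that $a=1$ and $i<n$. Write $j$ and $j'$ for
  the vertices $(j,0)$ and $(j,1)$. In both cases, we adjoin the
  simplices
  \begin{equation*}
    \sigma_j=\{0,\dots,j,j',\dots,n'\} , \qquad j=0,\dots,n ,
  \end{equation*}
  in this order. Call a face of $\sigma_j$, of any dimension,
  \emph{new} if it is absent when $\sigma_j$ is reached. A simplex
  with exactly one absent proper face, of codimension one, is attached
  along a horn. Note that a face of $\sigma_j$ lies outside
  $\D^n\times\{1\}\cup\sigma_0\cup\dots\cup\sigma_{j-1}$ exactly when
  it contains the vertex $j$.

  i) A face is new when it contains $j$ and has a vertex over every
  vertex of $\D^n$. The only new proper face is
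  $\sigma_j\setminus\{j'\}$.

  ii) A face is new when it contains $j$, has a vertex over every
  vertex of $\D^n$ other than $i$, and has a primed vertex. For $j<n$,
  the second condition forces it to contain $n'$, and so implies the
  third. There are three cases.
  \begin{itemize}
  \item If $j=n$, the only new proper face is $\sigma_n\setminus\{i\}$.
  \item If $j=i$, the only new proper face is $\sigma_i\setminus\{i'\}$.
  \item Otherwise, let $v$ be the vertex of $\sigma_j$ over $i$. The
    new proper faces are obtained by omitting $v$, $j'$ or
    both. Attach first $\sigma_j\setminus\{v\}$ and then $\sigma_j$,
    each along the horn that lacks the face opposite $j'$.
  \end{itemize}
  Every simplex attached has dimension $n$ or $n+1$.
\end{proof}

\begin{theorem}
  \label{main}
  The $k$-groupoids in $\CV$ form a category of fibrant objects, whose
  trivial fibrations are the hypercovers.
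\end{theorem}
\begin{proof}
  We check the hypotheses of Theorem~\ref{criterion}. Axiom~\ref{F1}
  holds by definition, and isomorphisms are hypercovers. By
  Lemma~\ref{bracket}, fibrations include the hypercovers and are
  stable under composition and pullback. If $X\to Y$ is a fibration
  and $Z\to Y$ a morphism, both of $k$-groupoids, then
  $X\times_YZ\to Z\to e$ is therefore a fibration. For $n>k$, the
  morphism $\br{\La^n_i\subset\D^n}{X\times_YZ}$ is a fibre product of
  isomorphisms. Thus $X\times_YZ$ is a $k$-groupoid, and \ref{F2}
  holds. Lemma~\ref{cancel} gives \ref{H1} and \ref{H2}.

  Now combine \eqref{adjoint} with Lemma~\ref{bracket}. If $X$ is a
  $k$-groupoid, Lemma~\ref{prism}~ii) shows that
  $\br{\La^n_i\subset\D^n}{PX\to X\times X}$ is a cover, and is
  invertible for $n>k$. So $PX\to X\times X$ is a fibration, and on
  composing with $X\times X\to e$ we see that $PX$ is a
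  $k$-groupoid. If $f$ is a fibration, Lemma~\ref{prism}~i) shows that
  $f_{\{0\}}$ and $f_{\{1\}}$ are hypercovers. This proves \ref{P1}
  and \ref{P2}. If $f$ is a hypercover, so is $f_{\p I}$ by
  Lemma~\ref{bracket}~ii), which is \ref{P3}.
\end{proof}

\section{$k$-categories}

To treat $k$-categories, we change the interval. Let $J$ be the nerve
of the contractible groupoid with objects $0$ and $1$, let
$\p J=\{0,1\}$, and fix $0<k<\infty$. Since $J$ is not finite, we
first extend the range of the bracket, as in \cite[Lemma~6.2]{BG}.

Call a simplicial space $X$ \textbf{truncated} if
$\br{\La^n_i\subset\D^n}{X}$ is invertible for $n>k$ and
$0<i<n$. Finite limits of truncated simplicial spaces are truncated. A
simplicial set has \textbf{finite type} if it has finitely many
simplices in each dimension.

\begin{lemma}
  If $X$ is truncated and $T$ has finite type, then $\Hom(T,X)$
  exists, and is isomorphic to $\Hom(\sk_{k+1}T,X)$.
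\end{lemma}
\begin{proof}
  It suffices to show that $\alpha_n=\br{\p\D^n\subset\D^n}{X}$ is
  invertible for $n>k+1$. Let $\beta_n=\br{\La^n_1\subset\p\D^n}{X}$,
  a pullback of $\alpha_{n-1}$. For $n>k$, the composite
  $\beta_n\alpha_n$ is invertible, so $\alpha_n$ is a monomorphism and
  $\beta_n$ a split epimorphism. For $n>k+1$, $\beta_n$ is also a
  monomorphism, so $\beta_n$ and $\alpha_n$ are invertible.
\end{proof}

For truncated simplicial spaces, Section~2 therefore holds with
``finite type'' in place of ``finite''. Infinite composites
$T_0\subset T_1\subset\cdots$ with union $T$ of finite type are now
allowed in Lemma~\ref{bracket}: some $T_\ell$ contains $\sk_{k+1}T$,
and then $\br{T_\ell\subset T}{f}$ is invertible.

\begin{definition}
  A morphism $f$ of truncated simplicial spaces is a
  \textbf{quasi-fibration} if $\br{\{0\}\subset J}{f}$ and the
  morphisms $\br{\La^n_i\subset\D^n}{f}$, $0<i<n$, are covers. A
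  \textbf{\boldmath$k$-category} is a truncated simplicial space $X$
  such that $X\to e$ is a quasi-fibration.
\end{definition}

An \textbf{inner expansion} is a finite or infinite sequential
composite of pushouts of horns $\La^m_j\subset\D^m$ with $0<j<m$; it
is an \textbf{\boldmath inner $n$-expansion} if always $m\ge n$. The
next lemma replaces Lemma~\ref{prism}. Its first part is
\cite[Lemma~6.7]{BG}, and its second is a case of
\cite[Lemma~6.13]{BG}, which refines a theorem of Joyal. We prove both
by pairing simplices, a method taken from Moss \cite{Moss}.

\begin{lemma}
  \label{thick}
  \mbox{}
  \begin{enumerate}[label=\roman*)]
  \item For $n>0$, the inclusion of
    $S=\p\D^n\times J\cup\D^n\times\{0\}$ in $\D^n\times J$ is an
    inner expansion.
  \item For $0<i<n$, the inclusion of
    $S=\La^n_i\times J\cup\D^n\times\p J$ in $\D^n\times J$ is an
    inner $n$-expansion.
  \end{enumerate}
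\end{lemma}
\begin{proof}
  A simplex of $\D^n\times J$ is a sequence $w=(w_0,\dots,w_n)$ of
  words in $0$ and $1$, not all empty, where $w_j$ lists the vertices
  over $j$. It is nondegenerate when each word alternates, and its
  faces are obtained by deleting letters.

  We shall divide the nondegenerate simplices outside $S$ into pairs,
  each consisting of an \emph{upper} simplex and the face obtained by
  deleting one letter, its \emph{pivot}. The pivot is neither the
  first nor the last letter of $w$. The two members of a pair will
  have the same \emph{weight}, and
  \begin{enumerate}[label=($*$)]
  \item deleting any other letter from an upper simplex gives a
    simplex that is in $S$, degenerate, upper, or of smaller weight.
  \end{enumerate}
  Given this, adjoin the upper simplices by increasing dimension, and
  within each dimension by increasing weight. When an upper
  $m$-simplex is reached, all simplices of dimension $m-2$ are
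  present, and hence so are the degenerate $(m-1)$-simplices. By
  ($*$), every codimension-one face containing the pivot is
  present. The remaining one is absent, since by induction each
  earlier step added only its own pair. So the simplex is attached
  along an inner horn.

  i) A simplex is outside $S$ when all its words are nonempty and the
  letter $1$ occurs. Its weight is the number of $1$s. Let $w_j$ be
  the first word containing $1$. If $j<n$, call $w$ upper when $w_j$
  ends in $0$; if $j=n$, call it upper when $w_n$ begins with $0$. In
  either case this $0$ is the pivot, and deleting or inserting it
  gives the pairing. Deleting a $1$ lowers the weight, while deleting
  another $0$ preserves $j$ and the condition for being upper. This is
  ($*$).

  ii) A simplex is outside $S$ when $w_j$ is nonempty for $j\ne i$ and
  both letters occur. Its weight is the length of $w_{i+1}$. Call $w$
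  upper when $w_i$ ends in the letter with which $w_{i+1}$ begins. The
  pivot is this last letter of $w_i$, and deleting or inserting it
  gives the pairing. Deleting the first letter of $w_{i+1}$ lowers the
  weight, while deleting any other letter except the pivot preserves
  the condition for being upper. This is ($*$). An upper simplex has
  no empty word, so its dimension is at least $n$.
\end{proof}

We recover \cite[Theorem~6.17]{BG}. Weak equivalences of
$k$-categories are defined from hypercovers in the same way as for
$k$-groupoids.

\begin{theorem}
  With quasi-fibrations as fibrations, the $k$-categories in $\CV$
  form a category of fibrant objects, whose trivial fibrations are the
  hypercovers.
\end{theorem}
\begin{proof}
  The first paragraph of the proof of Theorem~\ref{main} applies, with
  the inner horns and $\{0\}\subset J$ in place of all horns. It
  remains to show that $PX=X^J$ is a path functor. We use
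  \eqref{adjoint} with $J$ in place of $I$.

  Let $f$ be a quasi-fibration. Then
  $\br{\p\D^n\subset\D^n}{f_{\{0\}}}$ is a cover, by definition for
  $n=0$ and by Lemma~\ref{thick}~i) for $n>0$. This gives \ref{P2}. It
  also shows that $\eps_0$ is a hypercover, and hence so is $\eps_1$,
  by the symmetry of $J$. As before, \ref{P3} follows from
  Lemma~\ref{bracket}~ii).

  Let $X$ be a $k$-category. By Lemma~\ref{thick}~ii), for $0<i<n$ the
  morphism $\br{\La^n_i\subset\D^n}{PX\to X\times X}$ is a cover, and
  is invertible if $n>k$. In particular, $PX$ is truncated. Exchanging
  the factors of $J\times J$ in \eqref{adjoint} gives
  \begin{equation*}
    \br{\{0\}\subset J}{PX\to X\times X} \cong
    \br{\p J\subset J}{\eps_0} ,
  \end{equation*}
  which is a cover because $\eps_0$ is a hypercover. Thus
  $PX\to X\times X$ is a quasi-fibration, $PX$ is a $k$-category, and
  \ref{P1} holds. Theorem~\ref{criterion} completes the proof.
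\end{proof}

\begin{thebibliography}{10}

\bibitem{BG} K.~Behrend and E.~Getzler, \emph{Geometric higher
    groupoids and categories}, in: Geometry, analysis and probability,
  Progr. Math. \textbf{310}, Birkh\"auser, 2017, 1--45. Numbering
  refers to arXiv:1508.02069.

\bibitem{Brown} K.~S. Brown, \emph{Abstract homotopy theory and
    generalized sheaf cohomology}, Trans. Amer. Math. Soc.
  \textbf{186} (1973), 419--458.

\bibitem{CS} E.~Cavallo and C.~Sattler, \emph{Relative elegance and
    cartesian cubes with one connection}, arXiv:2211.14801.

\bibitem{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and
    homotopy theory}, Ergeb. Math. Grenzgeb. \textbf{35}, Springer,
  1967.

\bibitem{Isaev} V.~Isaev, \emph{On fibrant objects in model
    categories}, arXiv:1312.4327.

\bibitem{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal
    spaces}, Contemp. Math. \textbf{431} (2007), 277--326.

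\bibitem{Low} Z.~L. Low, \emph{Internal and local homotopy theory},
  arXiv:1404.7788.

\bibitem{Moss} S.~Moss, \emph{Another approach to the Kan--Quillen
    model structure}, arXiv:1506.04887.

\bibitem{RZ} C.~L. Rogers and C.~Zhu, \emph{On the homotopy theory for
    Lie $\infty$-groupoids, with an application to integrating
    $L_\infty$-algebras}, Algebr. Geom. Topol. \textbf{20} (2020),
  1127--1219.

\bibitem{Zeng} Q.~Zeng, \emph{Derived smooth and Banach higher
    groupoids: representability and descent}, arXiv:2609.28220.

\end{thebibliography}

\end{document}
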